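\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\Nz}{{\mathbb{Z}}_{\geq 0}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
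\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\cpt}{\operatorname{cap}}
\newcommand{\sint}{\operatorname{int}}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\SM}{\setminus}
\newcommand{\E}{\varnothing}
\newcommand{\po}{\precsim_{\alpha, 0}}
\newcommand{\pa}{\precsim_{\alpha}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Strong dynamical strict comparison]{Strong Dynamical Strict
Comparison and Almost Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55; Secondary 37B05; 46L35; 55Q45.}

\begin{document}

\begin{abstract}
For an action of a countable group on a compact metrizable space~$X$,
dynamical Cuntz subequivalence over $C (X)$ is generated by
a one step (or strong) relation,
in which a positive element is cut into pieces and each piece is moved once.
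We prove that a minimal action on an infinite space
has strict comparison for this relation
if and only if it has both the small boundary property
and dynamical comparison in the sense of Kerr.

For free minimal actions of arbitrary countably infinite amenable groups,
this gives a dynamical analog of the Toms--Winter conjecture:
strong dynamical strict comparison is equivalent to almost finiteness.
Nothing is assumed about the dimension of~$X$, the invariant measures,
or the existence of Rokhlin towers.

We also show that the one step relation need not be transitive.
For an action without finite orbits,
it is transitive up to errors of small trace
if and only if the action has the small boundary property.
The topological input is the vanishing of
the fourth stable homotopy group of spheres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec_Intro}

A guiding principle in the structure theory of simple nuclear C*-algebras
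is that good comparison of positive elements forces
good approximation by matrix algebras.
Its best known form is the implication,
conjectured by Toms and Winter,
from strict comparison to $\mathcal{Z}$-stability.
Kerr~\cite{Kerr} proposed a parallel theory
for a free action of an amenable group $G$
on a compact metrizable space~$X$.
There, matrix algebras are replaced by towers with F{\o}lner shapes,
and positive elements are replaced by open sets.

The purpose of this paper is to prove, in this setting,
an implication from comparison to approximation
which is valid for all countably infinite amenable groups
and all free minimal actions.
We first describe three lines of earlier work.

\emph{\textbf{Almost finiteness.}}
The dynamical analog of $\mathcal{Z}$-stability is almost finiteness.
For a free minimal action of an infinite group, it implies
that the crossed product is $\mathcal{Z}$-stable~\cite{Kerr}.
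Kerr--Szab\'{o}~\cite{KS} showed that a free action is almost finite
exactly when it has both dynamical comparison
and the small boundary property.
Glasner--Liu~\cite{GL} recently proved that
free actions of countably infinite amenable groups on finite dimensional spaces
are always almost finite.
In infinite dimensions,
comparison of open sets does not imply the small boundary property.
Every minimal homeomorphism has dynamical comparison~\cite{Nar22},
including those of positive mean dimension
constructed in \cite{LW} and~\cite{GK}.

\emph{\textbf{Comparison in the crossed product.}}
For minimal homeomorphisms,
the radius of comparison of the crossed product
is half the mean dimension~\cite{OAI}.
Elliott--Niu~\cite{EN26} extended the lower bound to free minimal actions
of amenable groups with the uniform Rokhlin property.
For these actions, strict comparison of the crossed product
implies mean dimension zero, and hence the small boundary property.
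Both steps of this argument use Rokhlin towers,
and it is not known whether every free minimal action
of an amenable group has them; see~\cite{Nar24}.
Other C*-algebraic characterizations of the small boundary property
are given in \cite{EN25} and~\cite{KLTV}.

\emph{\textbf{Dynamical Cuntz comparison.}}
The dynamical Cuntz semigroup of Bosa--Perera--Wu--Zacharias~\cite{BPWZ}
compares matrices over $C (X)$, rather than just open sets,
and so it sees vector bundles.
Its order is generated by a relation $\po$,
called one step or strong dynamical Cuntz subequivalence
by Asadi-Vasfi and Phillips~\cite{AP}.
They defined the dynamical radius of comparison $\rc (C (X), \af)$.
For minimal actions on zero dimensional spaces,
they proved that it vanishes exactly when Kerr's comparison holds
(Theorem~4.14 of~\cite{AP}).
In that case $\po$ is transitive.
They point out, after Definition~2.3 of~\cite{AP},
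that transitivity is not known in general.

This suggests the following question:
\begin{quote}
Does dynamical comparison of matrices over $C (X)$
force the small boundary property?
\end{quote}

We show that it does, for the one step relation.
Let $\rc_0 (C (X), \af)$ be the radius of comparison defined using $\po$
(Definition~\ref{D_rc0}),
and say that the action has {\emph{strong dynamical strict comparison}}
if this number is zero.
Let $G$ be any countable discrete group,
acting minimally on an infinite compact metrizable space~$X$.
In Theorem~\ref{T_Main}, we prove that the following are equivalent:
\begin{enumerate}
\item\label{I_Intro_1}
The action has strong dynamical strict comparison.
\item\label{I_Intro_2}
The action has the small boundary property and $\rc (C (X), \af) = 0$.
\item\label{I_Intro_3}
The action has the small boundary property
and dynamical comparison in the sense of Kerr.
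\end{enumerate}
This contains the zero dimensional theorem of~\cite{AP}.
If $G$ is amenable and the action is free,
then (\ref{I_Intro_1}) is therefore equivalent to almost finiteness,
and implies that the crossed product is $\mathcal{Z}$-stable
(Corollary~\ref{C_TW}).

The main step is a result about transitivity,
which needs neither minimality nor amenability.
For an action without finite orbits,
$\po$ is transitive up to errors of small trace
if and only if the action has the small boundary property
(Theorem~\ref{T_Trans}).
In particular, $\po$ fails to be transitive
for every minimal homeomorphism of positive mean dimension.

The difficult direction goes as follows.
Suppose that a line bundle is one step subequivalent
to a scalar function of nearly the same trace.
Then the pieces can hardly overlap,
so the bundle is trivial off a small set.
Thus maps to $S^2$ lift through the Hopf map $\eta \colon S^3 \to S^2$
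off small sets.
Since $\eta^4 = 0$ in the stable homotopy groups of spheres,
four such lifts allow us to remove common zeros of $13$ real valued functions.
The exceptional sets produced in one step need not be small
for all invariant measures at once,
but repeating the argument makes their measures decrease geometrically.
It follows that a generic real valued function on~$X$
has at most $12$ zeros on almost every orbit,
and this gives the small boundary property.

The idea of converting information about vector bundles
into a reduction of dimension, by taking products of several copies,
comes from~\cite{OAI}; see Section~3 of~\cite{EN26}.
We do not use the compression theorem stated there.
The final general position argument is modelled on
those of Lindenstrauss \cite{Lin95, Lin99}.

Our results do not settle the Phillips--Toms conjecture
for general amenable groups,
or its dynamical version, Problem~10.4 of~\cite{AP}.
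We also do not know whether the small boundary property
can be omitted from~(\ref{I_Intro_2}).

The paper is organized as follows.
Section~\ref{Sec_One} contains the definitions,
and identifies dynamical Cuntz comparison of scalar functions
on an arbitrary compact metrizable space.
Section~\ref{Sec_Hopf} contains the two lemmas on line bundles
and the Hopf map.
They are used in Section~\ref{Sec_SBP} to get the small boundary property.
Section~\ref{Sec_Conv} treats the converse,
and the main theorem is proved in Section~\ref{Sec_Main}.
Section~\ref{Sec_Open} lists open problems.

The following notation is used throughout.
We always let $G$ be a countable discrete group
acting on a compact metrizable space~$X$.
We write $\af$ for this action,
and also for the action $\af_g (f) (x) = f (g^{-1} x)$ on functions on~$X$.

\begin{ntn}\label{N_Meas}
We let $M_G (X)$ be the set of $G$-invariant Borel probability measures
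on~$X$.
The {\emph{capacity}} of a Borel set $E \subseteq X$ is
\[
\cpt (E) = \sup \bigl( \{ \mu (E) \colon \mu \in M_G (X) \} \bigr),
\]
taken to be zero if $M_G (X) = \E$.
We say that $E$ is {\emph{null}} if $\cpt (E) = 0$.
The action has the {\emph{small boundary property}}
if the open sets with null boundary form a base for the topology of~$X$.
\end{ntn}

\begin{rmk}\label{R_Usc}
If $E$ is closed and $\cpt (E) < \gm$,
then $E$ has an open neighborhood $O$ with $\cpt (\overline{O}) < \gm$.
Indeed, let $(E_n)_{n \in \N}$ be closed neighborhoods decreasing to~$E$.
The sets $\{ \mu \colon \mu (E_n) < \gm \}$ are open and increase to
the compact space $M_G (X)$, so one of them is all of $M_G (X)$.
For this~$n$, the upper semicontinuous function $\mu \mapsto \mu (E_n)$
attains its supremum.
\end{rmk}

\begin{ntn}\label{N_Cu}
We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence
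over $C (X)$, or over $C (Y)$ for a closed set $Y \subseteq X$.
For $a \in \Mi (C (X))_{+}$,
we let $\rank (a)$ be the lower semicontinuous function
$x \mapsto \rank (a (x))$, and we set
\[
\supp_0 (a) = \{ x \in X \colon a (x) \neq 0 \}
\andeqn
d_{\mu} (a) = \int_X \rank (a) \, d \mu.
\]
The characteristic function of a set $E$ is~$\chi_E$,
and $1_n$ is the identity of~$M_n$.
\end{ntn}

We use the following standard facts without comment.
If $\| a - b \| < \ep$, then $(a - \ep)_{+} \precsim b$.
If $a \precsim b$, then $\rank (a) \leq \rank (b)$,
and for every $\ep > 0$ there is $\dt > 0$
with $(a - \ep)_{+} \precsim (b - \dt)_{+}$.
We have $a + b \precsim a \oplus b$, with equivalence if $a b = 0$.
For $a, b \in C (X)_{+}$,
we have $a \precsim b$ exactly when $\supp_0 (a) \subseteq \supp_0 (b)$.

\section{One step dynamical Cuntz comparison}\label{Sec_One}

In this section, we recall the two forms of
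dynamical Cuntz subequivalence,
and define the properties studied in this paper.
We then show that both forms agree with Kerr's relation
on scalar functions.

\begin{dfn}[Definition~2.3 and Lemma~2.8 of~\cite{AP}]\label{D_Sub}
Let $a, b \in \Mi (C (X))_{+}$.
\begin{enumerate}
\item\label{D_Sub_1}
We write $a \po b$ if for every $\ep > 0$ there are
$\dt > 0$, $m \in \N$, $g_1, \ldots, g_m \in G$,
and $x_1, \ldots, x_m \in \Mi (C (X))_{+}$ such that
\[
(a - \ep)_{+} \precsim \bigoplus_{j = 1}^m x_j
\andeqn
\bigoplus_{j = 1}^m \af_{g_j} (x_j) \precsim (b - \dt)_{+}.
\]
This is {\emph{one step}}, or {\emph{strong}},
{\emph{dynamical Cuntz subequivalence}}.
\item\label{D_Sub_2}
We write $a \pa b$ if for every $\ep > 0$ there is a finite chain
\[
(a - \ep)_{+} \po y_1 \po y_2 \po \cdots \po y_l \po b
\]
in $\Mi (C (X))_{+}$.
This is {\emph{dynamical Cuntz subequivalence}}.
\end{enumerate}
\end{dfn}

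Clearly $a \po b$ implies $a \pa b$.
This in turn implies $d_{\mu} (a) \leq d_{\mu} (b)$ for all $\mu \in M_G (X)$
(Lemma~3.1 of~\cite{AP}).

\begin{lem}\label{L_Basic}
The following hold in $\Mi (C (X))_{+}$.
\begin{enumerate}
\item\label{L_Basic_1}
If $a \precsim \bigoplus_{j} x_j$
and $\bigoplus_{j} \af_{g_j} (x_j) \precsim b$, then $a \po b$.
\item\label{L_Basic_2}
If $a' \precsim a \po b \precsim b'$, then $a' \po b'$.
\item\label{L_Basic_3}
If $a \po b$ and $a' \po b'$, then $a \oplus a' \po b \oplus b'$.
\item\label{L_Basic_4}
If $(a - \ep)_{+} \po b$ for all $\ep > 0$, then $a \po b$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L_Basic_1}), let $\ep > 0$.
Choose $\ld > 0$ with $(a - \ep)_{+} \precsim \bigoplus_j (x_j - \ld)_{+}$,
and then $\dt > 0$ with
$\bigoplus_j \af_{g_j} ((x_j - \ld)_{+}) \precsim (b - \dt)_{+}$.
Part~(\ref{L_Basic_2}) is proved the same way.
Parts (\ref{L_Basic_3}) and~(\ref{L_Basic_4})
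follow directly from the definition.
\end{proof}

\begin{dfn}\label{D_rc0}
Let $r \in [0, \infty)$.
We say that $\af$ has {\emph{strong dynamical $r$-comparison}}
if $a \po b$ whenever $a, b \in \Mi (C (X))_{+}$,
the element $a$ is in the closed $\af$-invariant ideal generated by~$b$,
and $d_{\mu} (a) + r < d_{\mu} (b)$ for all $\mu \in M_G (X)$.
We let $\rc_0 (C (X), \af)$ be the infimum of all such~$r$,
or $\infty$ if there are none.
We say that $\af$ has {\emph{strong dynamical strict comparison}}
if $\rc_0 (C (X), \af) = 0$.
\end{dfn}

With $\pa$ in place of $\po$,
one gets the dynamical radius of comparison $\rc (C (X), \af)$
of Definition~3.4 of~\cite{AP}.
Thus $\rc (C (X), \af) \leq \rc_0 (C (X), \af)$.

\begin{dfn}\label{D_TrTr}
We say that $\po$ is {\emph{transitive in trace}} if,
whenever $a \pa b$ and $\ep > 0$,
there is $c \in \Mi (C (X))_{+}$ such that
$(a - \ep)_{+} \po b \oplus c$
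and $d_{\mu} (c) < \ep$ for all $\mu \in M_G (X)$.
\end{dfn}

If $\po$ is transitive, then it is transitive in trace, with $c = 0$.

\begin{dfn}[Definitions 3.1 and~3.2 of~\cite{Kerr}]\label{D_Kerr}
For open sets $R, S \subseteq X$, we write $R \prec S$
if every closed subset of $R$ is covered by open sets $U_1, \ldots, U_m$
for which there are $g_1, \ldots, g_m \in G$
such that the sets $g_j U_j$ are disjoint subsets of~$S$.
The action has {\emph{dynamical comparison in the sense of Kerr}}
if $R \prec S$ for all nonempty open sets $R$ and $S$
such that $\mu (R) < \mu (S)$ for all $\mu \in M_G (X)$.
\end{dfn}

\begin{prp}\label{P_Scalar}
Let $a, b \in C (X)_{+}$.
Then the following are equivalent:
\begin{enumerate}
\item\label{P_Scalar_1}
$a \po b$.
\item\label{P_Scalar_2}
$a \pa b$.
\item\label{P_Scalar_3}
$\supp_0 (a) \prec \supp_0 (b)$.
\end{enumerate}
\end{prp}

\begin{proof}
The equivalence of (\ref{P_Scalar_1}) and~(\ref{P_Scalar_3})
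is Lemma~4.3 of~\cite{AP}.
So we need only prove that (\ref{P_Scalar_2}) implies~(\ref{P_Scalar_3}).

As in~\cite{Ma}, extend $\prec$ to finite families of open sets.
To do this, add empty sets so that the families have the same length~$n$.
Identify $(U_1, \ldots, U_n)$ with
$\bigcup_i U_i \times \{ i \} \subseteq X \times \{ 1, \ldots, n \}$,
and use Definition~\ref{D_Kerr} for the action of $G \times S_n$.
This relation is transitive and respects concatenation of families.

We claim that for open sets $U$ and $V$ we have
\[
(U, V) \prec (U \cup V, \, U \cap V)
\andeqn
(U \cup V, \, U \cap V) \prec (U, V).
\]
For the first relation, let $K \subseteq U$ be closed,
and choose an open set $W$ with
$K \subseteq W \subseteq \overline{W} \subseteq U$.
Cover $K$ by $W$, placed in the first target.
Cover $V$ by $V \SM \overline{W}$, placed in the first target,
and $U \cap V$, placed in the second.
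For the second relation, let $K \subseteq U \cap V$ be closed,
and choose an open set $W$ with
$K \subseteq W \subseteq \overline{W} \subseteq U \cap V$.
Cover $K$ by $W$, placed in the second target.
Cover $U \cup V$ by $U$, placed in the first target,
and $V \SM \overline{W}$, placed in the second.
This proves the claim.

Replacing $(U, V)$ with $(U \cup V, \, U \cap V)$
sorts the pair $(\chi_U (x), \chi_V (x))$ at every point~$x$.
By repeated use of the claim, every family $(U_i)_i$
is therefore equivalent to the family of sets
$\{ x \colon \sum_i \chi_{U_i} (x) \geq k \}$, for $k = 1, 2, \ldots, n$.
It follows that $\sum_i \chi_{U_i} \leq \sum_j \chi_{V_j}$
implies $(U_i)_i \prec (V_j)_j$.

For $y \in \Mi (C (X))_{+}$, let $L (y)$ be the family of open sets
$\{ x \colon \rank (y (x)) \geq k \}$, for $k \geq 1$.
Closed subsets of these sets are contained in the corresponding members of
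$L ((y - \ep)_{+})$ when $\ep$ is small enough.
So $L (y) \prec L (z)$ whenever $L ((y - \ep)_{+}) \prec L (z)$
for all $\ep > 0$.
Now suppose $y \po z$, let $\ep > 0$,
and let $x_j$ and $g_j$ be as in Definition \ref{D_Sub}(\ref{D_Sub_1}).
By the previous paragraph,
\[
L ((y - \ep)_{+})
\prec \bigl( L (x_1), \ldots, L (x_m) \bigr)
\prec \bigl( g_1 L (x_1), \ldots, g_m L (x_m) \bigr)
\prec L (z).
\]
Hence $L (y) \prec L (z)$.
By transitivity, the same conclusion holds if $y \pa z$.
Taking $y = a$ and $z = b$ gives~(\ref{P_Scalar_3}).
\end{proof}

\section{Line bundles and the Hopf map}\label{Sec_Hopf}

In this section, we prove the two lemmas on which the paper depends.
The first uses transitivity to trivialize line bundles
away from a controlled set.
The second is purely topological.
It uses trivializations of four line bundles
to remove the zeros of a map to~$\R^{13}$.

\begin{lem}\label{L_Line}
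Suppose that $\po$ is transitive in trace.
Let $U \subseteq X$ be open,
and assume that $U \cap g U = \E$ for some $g \in G$.
Let $C \subseteq U$ be closed,
let $p \colon U \to M_2$ be a continuous function
whose values are rank one projections, and let $\gm > 0$.
Then there is an open set $O \subseteq X$ such that
the line bundle determined by $p$ is trivial over $C \SM O$ and
\[
\mu (O) \leq 2 \mu (U \SM C) + \gm
\]
for all $\mu \in M_G (X)$.
\end{lem}

\begin{proof}
Choose a continuous function $\ph \colon X \to [0, 1]$
which is equal to $1$ on $C$ and has compact support in~$U$.
Set
\[
a = \ph p \oplus \af_g (\ph (1 - p))
\andeqn
b = \ph + \af_g (\ph).
\]
We have $\ph p \oplus \ph (1 - p) \sim \ph \oplus \ph$
and $\ph \oplus \af_g (\ph) \sim b$.
So Lemma \ref{L_Basic}(\ref{L_Basic_1}) gives
\[
a \po \ph \oplus \ph \po b.
\]
By hypothesis, there are $c, x_1, \ldots, x_m \in \Mi (C (X))_{+}$
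and $g_1, \ldots, g_m \in G$ such that
$d_{\mu} (c) < \frac{\gm}{3}$ for all $\mu \in M_G (X)$, and
\begin{equation}\label{Eq_Line}
\bigl( a - \tfrac{1}{2} \bigr)_{+} \precsim \bigoplus_{j = 1}^m x_j
\andeqn
\bigoplus_{j = 1}^m \af_{g_j} (x_j) \precsim b \oplus c.
\end{equation}
Set $r = \sum_{j = 1}^m \rank (x_j)$.
Define open sets
\[
O_1 = \{ y \in X \colon r (y) \geq 2 \}
\andeqn
O_2 = \bigcup_{j = 1}^m \supp_0 (x_j) \cap g_j^{-1} \supp_0 (c),
\]
and set $O = O_1 \cup O_2$.

Let $\mu \in M_G (X)$.
By the first part of~(\ref{Eq_Line}), we have $r \geq 1$ on $C \cup g C$.
Thus $\chi_{O_1} + \chi_{C \cup g C} \leq r$.
By the second part,
$\int_X r \, d \mu \leq 2 \mu (U) + d_{\mu} (c)$.
Therefore
\[
\mu (O_1) \leq 2 \mu (U \SM C) + d_{\mu} (c).
\]
Using invariance of $\mu$ at the first step,
and (\ref{Eq_Line}) and $\rank (b) \leq 1$ at the second step, we get
\[
\mu (O_2)
\leq \int_{\supp_0 (c)} \sum_{j = 1}^m \rank (\af_{g_j} (x_j)) \, d \mu
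\leq \int_{\supp_0 (c)} (1 + \rank (c)) \, d \mu
\leq 2 d_{\mu} (c).
\]
These inequalities give the required estimate for $\mu (O)$.

At each point of $C \SM O$, exactly one of the elements $x_j$ is nonzero.
So the sets $C_j = (C \SM O) \cap \supp_0 (x_j)$
form a partition of $C \SM O$ into relatively open sets,
which are therefore closed.
On $C_j$, the elements $x_k$ for $k \neq j$ vanish,
and so does $\af_{g_j}^{-1} (c)$.
Restricting~(\ref{Eq_Line}), we find that over $C (C_j)$ we have
\[
p \sim \bigl( a - \tfrac{1}{2} \bigr)_{+}
\precsim x_j
\precsim \af_{g_j}^{-1} (b)
\precsim 1.
\]
For projections, Cuntz subequivalence
is Murray--von Neumann subequivalence.
So, over $C_j$, the line bundle determined by $p$
embeds in the trivial line bundle, and is therefore trivial.
It follows that it is trivial over $C \SM O$.
\end{proof}

\begin{ntn}\label{N_13}
We identify $\R^{13}$ with $(\R^3)^4 \times \R$,
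and give it the norm
\[
\| (z_1, \ldots, z_5) \| = \max ( |z_1|, \ldots, |z_5| ),
\]
in which $| \cdot |$ is the Euclidean norm.
We identify the unit sphere $S^2 \subseteq \R^3$ with $\C \mathbb{P}^1$,
and we let $\eta \colon S^3 \to S^2$ be the Hopf map,
with base points chosen so that $\eta$ preserves them.
\end{ntn}

The Hopf map is the unit circle bundle of the tautological line bundle.
So a continuous map $h \colon T \to S^2$ lifts through $\eta$
exactly when the pullback by $h$ of the tautological bundle is trivial.
The only fact we need from homotopy theory, apart from degree theory, is
\begin{equation}\label{Eq_Stem}
\pi_{16} (S^{12}) = 0.
\end{equation}
This group is the fourth stable homotopy group of spheres;
see~\cite{Toda}.

\begin{lem}\label{L_Hopf}
Let $Y$ be a compact metrizable space,
and let $F = (f_1, \ldots, f_5) \colon Y \to \R^{13}$ be continuous.
Set
\[
T = \bigl\{ y \in Y \colon
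{\mbox{$|f_i (y)| = 1$ for $i = 1, 2, 3, 4$, and $|f_5 (y)| \leq 2$}} \bigr\}.
\]
Suppose that $f_i |_T \colon T \to S^2$ lifts through $\eta$
for $i = 1, 2, 3, 4$.
Then there is a continuous function $F' \colon Y \to \R^{13} \SM \{ 0 \}$
such that $\| F' (y) - F (y) \| \leq 4$ for all $y \in Y$.
\end{lem}

\begin{proof}
Let $S = \{ z \in \R^{13} \colon \| z \| = 2 \}$,
which is homeomorphic to~$S^{12}$.
Set $Y_0 = \{ y \in Y \colon \| F (y) \| \leq 2 \}$.
It suffices to find a continuous function $F' \colon Y_0 \to S$
which agrees with $F$ on $F^{-1} (S)$,
since we can then take $F' = F$ on $Y \SM Y_0$.

For $\theta \in (0, 1)$, set
\[
T_{\theta} = \bigl\{ y \in Y_0 \colon
{\mbox{$1 - \theta \leq |f_i (y)| \leq 1 + \theta$ for $i = 1, 2, 3, 4$}}
\bigr\}.
\]
These compact sets decrease to $T$ as $\theta \to 0$.
A trivialization of a line bundle over a closed set
extends to a neighborhood.
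So we can fix $\theta$ for which there are
continuous functions $\ld_i \colon T_{\theta} \to S^3$
with $\eta \circ \ld_i = f_i / |f_i|$ for $i = 1, 2, 3, 4$.

Let $\sigma \colon [0, 2] \to S^1$ be the map which collapses the complement
of $(1 - \theta, \, 1 + \theta)$ to the base point.
For $z \in \R^3$ with $|z| \leq 2$, define
\[
q (z) = \sigma (|z|) \wedge \frac{z}{|z|} \in S^1 \wedge S^2,
\]
taking $q (0)$ to be the base point.
Then $q$ is continuous, and $q (z)$ is the base point when $|z| = 2$.
So there is a continuous map
$\kappa \colon S \to (S^1 \wedge S^2)^{\wedge 4} \cong S^{12}$ given by
\[
\kappa (z_1, \ldots, z_5) =
\begin{cases}
q (z_1) \wedge q (z_2) \wedge q (z_3) \wedge q (z_4) & z_5 = 2
\\
{\mbox{the base point}} & z_5 < 2.
\end{cases}
\]
It is a homeomorphism over the complement of the base point.
Thus it has degree $\pm 1$, and is a homotopy equivalence.

Define $\Lambda \colon Y_0 \to (S^1 \wedge S^3)^{\wedge 4} \cong S^{16}$ by
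\[
\Lambda (y)
= \bigwedge_{i = 1}^4 \bigl( \sigma (|f_i (y)|) \wedge \ld_i (y) \bigr)
\]
for $y \in T_{\theta}$,
and by letting $\Lambda (y)$ be the base point
if $|f_i (y)| \notin (1 - \theta, \, 1 + \theta)$ for some $i \leq 4$.
These two closed sets cover~$Y_0$,
and the definitions agree on their intersection.
So $\Lambda$ is continuous.
Set $\zeta = (\id_{S^1} \wedge \eta)^{\wedge 4} \colon S^{16} \to S^{12}$.
Then for all $y \in Y_0$ we have
\begin{equation}\label{Eq_Factor}
\zeta (\Lambda (y))
= q (f_1 (y)) \wedge q (f_2 (y)) \wedge q (f_3 (y)) \wedge q (f_4 (y)).
\end{equation}
By~(\ref{Eq_Stem}), there is a base point preserving homotopy
$(\zeta_s)_{s \in [-2, 2]}$ such that $\zeta_2 = \zeta$
and $\zeta_{-2}$ is constant.

Let $A$ be the set of $y \in Y_0$ such that $|f_i (y)| = 2$
for some $i \leq 4$.
Set
\[
E = (A \times [-2, 2]) \cup (Y_0 \times \{ -2, 2 \}),
\]
and define $\Phi \colon E \to S$ by
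$\Phi (y, s) = (f_1 (y), f_2 (y), f_3 (y), f_4 (y), s)$.
Since $\Lambda$ sends $A$ to the base point,
(\ref{Eq_Factor}) shows that $(y, s) \mapsto \zeta_s (\Lambda (y))$
is an extension of $\kappa \circ \Phi$ to $Y_0 \times [-2, 2]$.
Composing with a homotopy inverse of~$\kappa$,
we see that $\Phi$ is homotopic to a map which extends to
$Y_0 \times [-2, 2]$.
By Borsuk's homotopy extension theorem,
$\Phi$ itself has a continuous extension
$\Psi \colon Y_0 \times [-2, 2] \to S$.

Set $F' (y) = \Psi (y, f_5 (y))$ for $y \in Y_0$.
If $F (y) \in S$, then $(y, f_5 (y)) \in E$, so $F' (y) = F (y)$.
This completes the proof.
\end{proof}

\section{Transitivity implies the small boundary property}\label{Sec_SBP}

In this section, we combine the two lemmas of Section~\ref{Sec_Hopf}.
The term $\mu (U \SM C)$ in Lemma~\ref{L_Line}
cannot be made small for all $\mu$ at once
unless the boundary of $C$ is already known to be small.
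We therefore arrange that $U \SM C$ is discarded at the next stage.
Then any measure for which this term is large
has lost a large part of the set under consideration.

\begin{lem}\label{L_Step}
Suppose that $\po$ is transitive in trace.
Let $K \subseteq X$ be closed, and let $F \colon K \to \R^{13}$ be continuous.
Let $N \subseteq X$ be an open set containing $F^{-1} (0)$
such that $N \cap g N = \E$ for some $g \in G$.
Let $\gm > 0$.
Then there are a continuous function $F' \colon K \to \R^{13}$
and an open set $N' \subseteq N$ containing $(F')^{-1} (0)$ such that
\[
\| F' - F \| \leq \gm
\andeqn
\cpt (N') \leq \tfrac{8}{9} \cpt (N) + \gm.
\]
\end{lem}

\begin{proof}
Write $F = (f_1, \ldots, f_5)$.
Choose $t \in \bigl( 0, \frac{\gm}{4} \bigr)$ such that
$\{ y \in K \colon \| F (y) \| \leq 2 t \} \subseteq N$.
Then
\[
T = \bigl\{ y \in K \colon
{\mbox{$|f_i (y)| = t$ for $i = 1, 2, 3, 4$, and $|f_5 (y)| \leq 2 t$}} \bigr\}
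\]
is a closed subset of~$N$.
There is an open set $U \subseteq X$ with $T \subseteq U \subseteq N$
such that the maps $t^{-1} f_i |_T$, for $i = 1, 2, 3, 4$,
extend to continuous maps $h_i \colon U \to S^2$.
Choose a closed set $C \subseteq U$ with $T \subseteq \sint (C)$.

Apply Lemma~\ref{L_Line} to the pullback by $h_i$
of the tautological bundle.
We get an open set $O_i$ such that $h_i$ lifts through $\eta$
on $C \SM O_i$,
and $\mu (O_i) \leq 2 \mu (U \SM C) + \gm$ for all $\mu \in M_G (X)$.
Set
\[
N' = \sint (C) \cap (O_1 \cup O_2 \cup O_3 \cup O_4).
\]
Then $N' \subseteq N$ and $U \SM C \subseteq N \SM N'$.
So for $\mu \in M_G (X)$ we have
\[
\mu (N') \leq 8 \bigl( \mu (N) - \mu (N') \bigr) + 4 \gm.
\]
Rearranging gives the estimate for $\cpt (N')$.

All four maps $t^{-1} f_i$ lift through $\eta$ on $T \SM N'$.
Apply Lemma~\ref{L_Hopf} with $K \SM N'$ in place of $Y$
and $t^{-1} F$ in place of~$F$, and multiply the result by~$t$.
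We get a continuous function $F' \colon K \SM N' \to \R^{13} \SM \{ 0 \}$
with $\| F' (y) - F (y) \| \leq 4 t$ for all $y \in K \SM N'$.
Use the Tietze Extension Theorem to extend $F' - F$ over $K$
with the same bound.
The resulting function $F'$ has all its zeros in~$N'$.
\end{proof}

\begin{prp}\label{P_Zeros}
Suppose that $\po$ is transitive in trace.
Let $K \subseteq X$ be closed,
and assume that $K \cap g K = \E$ for some $g \in G$.
Let $F \colon K \to \R^{13}$ be continuous, and let $\ep > 0$.
Then there is a continuous function $F' \colon K \to \R^{13}$
such that $\| F' - F \| < \ep$ and $\cpt \bigl( (F')^{-1} (0) \bigr) < \ep$.
\end{prp}

\begin{proof}
Choose an open neighborhood $N_0$ of $K$ with $N_0 \cap g N_0 = \E$.
Choose $m \in \N$ with $\bigl( \frac{8}{9} \bigr)^m < \frac{\ep}{2}$,
and set $\gm = \frac{\ep}{2 m}$.
Apply Lemma~\ref{L_Step} $m$ times, starting with $F$ and~$N_0$.
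We get $F'$ with $\| F' - F \| \leq m \gm < \ep$,
whose zeros lie in an open set of capacity at most
$\bigl( \frac{8}{9} \bigr)^m + m \gm < \ep$.
\end{proof}

\begin{prp}\label{P_GetSBP}
Suppose that $\af$ has no finite orbits
and that $\po$ is transitive in trace.
Then $\af$ has the small boundary property.
\end{prp}

\begin{proof}
Fix a countable base for the topology of~$X$.
Let $\Omega$ be the countable set of all tuples
$\omega = (K, g_1, \ldots, g_{13})$
in which $K$ is the closure of a member of the base,
$g_1, \ldots, g_{13} \in G$,
and the sets $g_1 K, \ldots, g_{13} K$ are disjoint.
For $\omega \in \Omega$ and $f \in C (X, \R)$, set
\[
Z_{\omega} (f) = \bigl\{ y \in K \colon
{\mbox{$f (g_i y) = 0$ for $i = 1, 2, \ldots, 13$}} \bigr\}.
\]

We claim that for $\omega \in \Omega$ and $n \in \N$,
the set of $f$ with $\cpt (Z_{\omega} (f)) < \frac{1}{n}$
is open and dense in $C (X, \R)$.
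Any neighborhood of $Z_{\omega} (f)$ contains $Z_{\omega} (f')$
for all $f'$ close enough to~$f$.
So openness follows from Remark~\ref{R_Usc}.
For density, apply Proposition~\ref{P_Zeros},
with $g = g_1^{-1} g_2$, to the function
\[
F (y) = \bigl( f (g_1 y), \ldots, f (g_{13} y) \bigr).
\]
Since the sets $g_i K$ are disjoint,
the Tietze Extension Theorem shows that every small perturbation of $F$
comes from a small perturbation of~$f$.
This proves the claim.

By the Baire Category Theorem,
there is a dense set of functions $f \in C (X, \R)$
such that $Z_{\omega} (f)$ is null for all $\omega \in \Omega$.
Let $f$ be such a function.
We claim that $f^{-1} (0)$ is null.

Let $X_0$ be the Borel set of points whose orbits contain
at least $13$ distinct zeros of~$f$.
Then $X_0 \subseteq \bigcup_{\omega \in \Omega} Z_{\omega} (f)$,
so $X_0$ is null.
Set $Z = f^{-1} (0) \SM X_0$.
Enumerate $G$.
For $y \in Z$ and $k \in \N$,
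let $\tau_k (y)$ be the $k$-th distinct point
in the resulting enumeration of the infinite set $G y$.
Each map $\tau_k$ is given by elements of $G$
on the members of a countable Borel partition of~$Z$.
Every orbit meets $Z$ in at most $12$ points.
So for every $x \in X$ there are at most $12$ pairs $(k, y)$
with $\tau_k (y) = x$.
For $\mu \in M_G (X)$, invariance now gives
\[
\sum_{k = 1}^{\infty} \mu (Z)
= \int_X \operatorname{card}
 \bigl( \{ (k, y) \in \N \times Z \colon \tau_k (y) = x \} \bigr) \, d \mu (x)
\leq 12.
\]
Hence $\mu (Z) = 0$, which proves the claim.

Finally, let $V \subseteq X$ be open and let $x \in V$.
By density, there is $f$ as above with $f (x) > 0$
and $f < 0$ on $X \SM V$.
Then $\{ y \in X \colon f (y) > 0 \}$ is an open neighborhood of $x$
contained in~$V$, and its boundary is contained in the null set $f^{-1} (0)$.
\end{proof}

\section{Actions with the small boundary property}\label{Sec_Conv}

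In this section, we prove the converse of Proposition~\ref{P_GetSBP}.
In the presence of the small boundary property,
one step comparison reduces, up to small errors,
to comparison of rank functions.

\begin{ntn}\label{N_Step}
Let $\cA$ be the set of all Borel subsets of $X$ whose boundaries are null.
It is a $G$-invariant algebra of sets.
A {\emph{step function}} is a finite sum
of characteristic functions of members of~$\cA$.
For functions $u, v \colon X \to \Nz$, we write $u \preceq v$
if there are $E_1, \ldots, E_m \in \cA$ and $g_1, \ldots, g_m \in G$
such that
\[
u \leq \sum_{k = 1}^m \chi_{E_k}
\andeqn
\sum_{k = 1}^m \chi_{g_k E_k} \leq v.
\]
\end{ntn}

If $u$ is a step function,
then $\mu \mapsto \int_X u \, d \mu$ is continuous on $M_G (X)$.
If $\af$ has the small boundary property,
then every open cover of $X$ is refined by a finite partition
into members of~$\cA$.

\begin{lem}\label{L_Rank}
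Suppose that $\af$ has the small boundary property.
Let $a, b \in \Mi (C (X))_{+}$.
\begin{enumerate}
\item\label{L_Rank_1}
The relation $\preceq$ is transitive.
\item\label{L_Rank_2}
For every $\ld > 0$ there is a step function $u$
with $\rank ((a - \ld)_{+}) \leq u \leq \rank (a)$.
\item\label{L_Rank_3}
If $a \pa b$ and $\ep > 0$, then there is $\dt > 0$
with $\rank ((a - \ep)_{+}) \preceq \rank ((b - \dt)_{+})$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove~(\ref{L_Rank_1}).
Let $(E_k, g_k)_k$ implement $u \preceq v$,
and let $(F_l, s_l)_l$ implement $v \preceq w$.
Then $\sum_k \chi_{g_k E_k} \leq \sum_l \chi_{F_l}$.
For each atom $D$ of the algebra generated by the sets $g_k E_k$ and $F_l$,
choose an injection $k \mapsto l (k, D)$
from $\{ k \colon D \subseteq g_k E_k \}$
to $\{ l \colon D \subseteq F_l \}$.
The sets $g_k^{-1} D$ and the elements $s_{l (k, D)} g_k$,
for pairs $(k, D)$ with $D \subseteq g_k E_k$, implement $u \preceq w$.

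For~(\ref{L_Rank_2}), every $x \in X$ has a neighborhood
consisting of points $y$ such that
\[
\rank ((a (y) - \ld)_{+}) \leq \rank (a (x)) \leq \rank (a (y)).
\]
Refine the cover by these neighborhoods to a finite partition in~$\cA$,
and use the corresponding constant $\rank (a (x))$ on each member.

We prove~(\ref{L_Rank_3}), first when $a \po b$.
Apply Definition \ref{D_Sub}(\ref{D_Sub_1})
with $\frac{\ep}{2}$ in place of~$\ep$,
getting $\dt$ and elements $g_j$ and~$x_j$.
Choose $\ld > 0$ with $(a - \ep)_{+} \precsim \bigoplus_j (x_j - \ld)_{+}$.
By~(\ref{L_Rank_2}), there are step functions $u_j$
with $\rank ((x_j - \ld)_{+}) \leq u_j \leq \rank (x_j)$.
Then
\[
\rank ((a - \ep)_{+}) \leq \sum_j u_j
\andeqn
\sum_j \af_{g_j} (u_j) \leq \rank ((b - \dt)_{+}),
\]
as required.
In general, choose a chain from $\bigl( a - \frac{\ep}{2} \bigr)_{+}$ to $b$
as in Definition \ref{D_Sub}(\ref{D_Sub_2}).
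Apply the case just done to each link in turn, and use~(\ref{L_Rank_1}).
\end{proof}

\begin{lem}\label{L_Diag}
Suppose that $\af$ has the small boundary property.
Let $a, b \in M_n (C (X))_{+}$, and assume that
$\rank (a) \preceq \rank ((b - \dt)_{+})$ for some $\dt > 0$.
Let $\ep, \gm > 0$.
Then there are $a_0 \in \Mi (C (X))_{+}$ and $h \in C (X)_{+}$ such that
\[
(a - \ep)_{+} \precsim a_0 \oplus h \cdot 1_n,
\qquad
a_0 \po b,
\andeqn
\cpt (\supp_0 (h)) < \gm.
\]
\end{lem}

\begin{proof}
Let $E_1, \ldots, E_m$ and $g_1, \ldots, g_m$
implement the relation $\rank (a) \preceq \rank ((b - \dt)_{+})$.
Choose a finite partition $\cP$ of $X$ into nonempty members of $\cA$
such that each set $E_k$ and each set $g_k E_k$
is a union of members of~$\cP$, and such that
\[
\| a (y) - a (z) \| < \ep
\andeqn
\| b (y) - b (z) \| < \tfrac{\dt}{2}
\]
whenever $y$ and $z$ are in the same member of~$\cP$.
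For $P \in \cP$, choose $z_P \in P$.
Set
\[
\Delta_0 = \bigcup_{P \in \cP} \partial P
\andeqn
\Delta = \Delta_0 \cup \bigcup_{k = 1}^m g_k^{-1} \Delta_0.
\]
Then $\Delta$ is closed and null.
Choose $\psi \in C (X)_{+}$ with $\supp_0 (\psi) = X \SM \Delta$.
The functions $x_k = \psi \chi_{E_k}$ are continuous.
Set
\[
a_0 = \diag (x_1, \ldots, x_m)
\andeqn
a_1 = \diag \bigl( \af_{g_1} (x_1), \ldots, \af_{g_m} (x_m) \bigr).
\]

We claim that $a_1 \precsim b$.
For $P \in \cP$, let $e_P \in M_m$ be the diagonal projection
corresponding to $\{ k \colon P \subseteq g_k E_k \}$.
Then $\rank (e_P) \leq \rank ((b (z_P) - \dt)_{+})$.
So there is an $n \times m$ scalar matrix $w_P$
with $w_P^* w_P = e_P$ and $w_P^* b (z_P) w_P \geq \dt e_P$.
For $y \in P$, it follows that $w_P^* b (y) w_P \geq \frac{\dt}{2} e_P$.
Define $w (y) = w_P a_1 (y)^{1/2}$ for $y \in P$.
Then $w$ is continuous, because $a_1$ vanishes on~$\Delta_0$.
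Since $e_P a_1 (y) = a_1 (y)$ for $y \in P$,
we get $w^* b w \geq \frac{\dt}{2} a_1$.
This proves the claim.
By Lemma \ref{L_Basic}(\ref{L_Basic_1}), we conclude that $a_0 \po b$.

Use Remark~\ref{R_Usc} to choose a continuous function
$h \colon X \to [0, 1]$
which is equal to $1$ on a neighborhood of $\Delta$
and satisfies $\cpt (\supp_0 (h)) < \gm$.
Define $a_2 (y) = (1 - h (y)) a (z_P)$ for $y \in P$.
Then $a_2$ is continuous and $\| a_2 + h a - a \| < \ep$.
Hence $(a - \ep)_{+} \precsim a_2 \oplus h \cdot 1_n$.

It remains to show that $a_2 \precsim a_0$.
Let $e_P' \in M_m$ be the diagonal projection
corresponding to $\{ k \colon P \subseteq E_k \}$.
Then $a_0 (y) = \psi (y) e_P'$ for $y \in P$,
and $\rank (a (z_P)) \leq \rank (e_P')$.
Choose a scalar matrix $s_P$ with $s_P^* e_P' s_P = a (z_P)$.
For $y \in P$, set
\[
s (y) = \left( \frac{1 - h (y)}{\psi (y)} \right)^{1/2} s_P,
\]
interpreted as zero when $h (y) = 1$.
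Then $s$ is continuous and $s^* a_0 s = a_2$.
\end{proof}

\begin{thm}\label{T_Trans}
Let $\af$ be an action of a countable discrete group $G$
on a compact metrizable space~$X$, with no finite orbits.
Then the following are equivalent:
\begin{enumerate}
\item\label{T_Trans_1}
$\po$ is transitive in trace.
\item\label{T_Trans_2}
$\af$ has the small boundary property.
\end{enumerate}
\end{thm}

\begin{proof}
That (\ref{T_Trans_1}) implies~(\ref{T_Trans_2})
is Proposition~\ref{P_GetSBP}.
Assume~(\ref{T_Trans_2}).
Let $a, b \in M_n (C (X))_{+}$ satisfy $a \pa b$, and let $\ep > 0$.
By Lemma \ref{L_Rank}(\ref{L_Rank_3}),
we can apply Lemma~\ref{L_Diag}
with $\bigl( a - \frac{\ep}{2} \bigr)_{+}$ in place of~$a$,
with $\frac{\ep}{2}$ in place of~$\ep$, and with $\gm = \frac{\ep}{n}$.
Set $c = h \cdot 1_n$.
Then $d_{\mu} (c) < \ep$ for all $\mu \in M_G (X)$,
and $(a - \ep)_{+} \po b \oplus c$ by Lemma~\ref{L_Basic}.
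\end{proof}

The hypothesis on orbits cannot be dropped.
For the trivial action on $[0, 1]$,
the relation $\po$ is ordinary Cuntz subequivalence,
but the small boundary property fails.

\begin{cor}\label{C_NotTrans}
For every minimal homeomorphism of positive mean dimension,
one step dynamical Cuntz subequivalence is not transitive.
\end{cor}

\begin{proof}
There are no finite orbits,
and the small boundary property implies mean dimension zero
(Theorem~5.4 of~\cite{LW}).
Apply Theorem~\ref{T_Trans}.
\end{proof}

The next example shows that the error term
in Definition~\ref{D_TrTr} is needed.

\begin{exa}\label{E_Sphere}
Let $\Z_2$ be the group of $2$-adic integers,
and let $\Z$ act on $X = \Z_2 \times S^2$
by translation in the first coordinate.
This is a free action on a two dimensional space,
so it has the small boundary property~\cite{Lin95}.
Set $U = C = 2 \Z_2 \times S^2$, let $g$ be a generator of~$\Z$,
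and let $p$ be the pullback of the Bott projection on~$S^2$.
Suppose that $\po$ were transitive.
Then the proof of Lemma~\ref{L_Line}, with $c = 0$,
would give a null open set $O$ such that $p$ is trivial over $C \SM O$.
There is an invariant measure with full support, so $O = \E$.
This contradicts nontriviality of the Bott projection.
\end{exa}

\section{Strong dynamical strict comparison
and almost finiteness}\label{Sec_Main}

In this section, we prove the main theorem.
Suppose that $\af$ is minimal and $X$ is infinite.
Then $X$ has no isolated points and no finite orbits, and points are null.
So, by Remark~\ref{R_Usc},
every point has closed neighborhoods of arbitrarily small capacity.
Also, finitely many translates of a nonempty open set $V$ cover~$X$,
so the numbers $\mu (V)$, for $\mu \in M_G (X)$, are bounded away from zero.

We first extend Kerr's comparison from sets to step functions.
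For zero dimensional spaces,
the corresponding result is Lemma~4.8(2) of~\cite{AP},
which is based on work of Melleray.

\begin{lem}\label{L_Multi}
Suppose that $X$ is infinite, $\af$ is minimal, and $M_G (X) \neq \E$.
Assume that $\af$ has the small boundary property
and dynamical comparison in the sense of Kerr.
Let $u$ and $v$ be step functions such that
$\int_X u \, d \mu < \int_X v \, d \mu$ for all $\mu \in M_G (X)$.
Then $u \preceq v$.
\end{lem}

\begin{proof}
Choose $n \in \N$ with $u, v \leq n$.
By compactness, there is $\gm > 0$ such that
$\int_X (v - u) \, d \mu \geq 3 n \gm$ for all $\mu \in M_G (X)$.
Choose a nonempty open set $V$ with $\cpt (V) < \gm$.
By minimality, there are a partition $C_1, \ldots, C_m$ of $X$
into members of $\cA$, and $t_1, \ldots, t_m \in G$,
such that $t_i C_i \subseteq V$ for all~$i$.
Define $\pi \colon X \to V$ by $\pi (x) = t_i x$ for $x \in C_i$.
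Each fiber of $\pi$ has at most one point in each set $C_i$,
and we order it using the index~$i$.

For a step function $w$, define a step function $\pi_* w$ by
\[
(\pi_* w) (y) = \sum_{x \in \pi^{-1} (y)} w (x)
= \sum_{i = 1}^m \af_{t_i} (w \chi_{C_i}) (y).
\]
Then $w \preceq \pi_* w \preceq w$,
and $w$ and $\pi_* w$ have the same integral for every $\mu \in M_G (X)$.
Let $P$ consist of the first $\lceil (\pi_* u) (y) / n \rceil$ points
of each fiber $\pi^{-1} (y)$,
and let $Q$ consist of the first $\lfloor (\pi_* v) (y) / n \rfloor$ points.
The fibers are large enough for this, since $u, v \leq n$.
We have $P, Q \in \cA$, and
\[
\pi_* u \leq n \pi_* \chi_P \leq \pi_* u + n \chi_V
\andeqn
\pi_* v - n \chi_V \leq n \pi_* \chi_Q \leq \pi_* v.
\]
Therefore $u \preceq n \chi_P$, $n \chi_Q \preceq v$,
and $\mu (P) + \gm < \mu (Q)$ for all $\mu \in M_G (X)$.

Choose a nonempty open set $O$ containing $\partial P$ with $\cpt (O) < \gm$.
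Then $R = P \cup O$ is open, contains $\overline{P}$,
and satisfies $\mu (R) < \mu (\sint (Q))$ for all $\mu \in M_G (X)$.
So $R \prec \sint (Q)$.
Take a cover of $\overline{P}$ as in Definition~\ref{D_Kerr},
and partition $P$ into finitely many members of $\cA$,
each contained in a member of this cover.
This shows that $\chi_P \preceq \chi_Q$.
Hence $u \preceq n \chi_P \preceq n \chi_Q \preceq v$.
\end{proof}

\begin{thm}\label{T_Main}
Let $\af$ be a minimal action of a countable discrete group $G$
on an infinite compact metrizable space~$X$.
Then the following are equivalent:
\begin{enumerate}
\item\label{T_Main_1}
$\af$ has strong dynamical strict comparison.
\item\label{T_Main_2}
$\af$ has the small boundary property and $\rc (C (X), \af) = 0$.
\item\label{T_Main_3}
$\af$ has the small boundary property
and dynamical comparison in the sense of Kerr.
\end{enumerate}
\end{thm}

\begin{proof}
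By minimality, the ideal condition in Definition~\ref{D_rc0}
holds whenever $b \neq 0$.

We prove that (\ref{T_Main_1}) implies~(\ref{T_Main_2}).
We have $\rc (C (X), \af) \leq \rc_0 (C (X), \af) = 0$.
By Theorem~\ref{T_Trans},
it remains to show that $\po$ is transitive in trace.
Suppose $a \pa b$, and let $\ep > 0$.
Choose a nonzero element $c \in C (X)_{+}$ with $\cpt (\supp_0 (c)) < \ep$.
There is $r > 0$ such that $d_{\mu} (c) > r$ for all $\mu \in M_G (X)$.
Then $d_{\mu} (a) + r < d_{\mu} (b \oplus c)$ for all $\mu \in M_G (X)$.
So $a \po b \oplus c$, and hence $(a - \ep)_{+} \po b \oplus c$.

We prove that (\ref{T_Main_2}) implies~(\ref{T_Main_3}).
Let $R$ and $S$ be nonempty open sets
with $\mu (R) < \mu (S)$ for all $\mu \in M_G (X)$,
and let $K \subseteq R$ be closed.
Choose an open set $W$ with
$K \subseteq W \subseteq \overline{W} \subseteq R$.
The function $\mu \mapsto \mu (S) - \mu (\overline{W})$
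is lower semicontinuous and strictly positive on $M_G (X)$,
so it is bounded away from zero.
Choose $a, b \in C (X)_{+}$ with $\supp_0 (a) = W$ and $\supp_0 (b) = S$.
Since $\rc (C (X), \af) = 0$, we get $a \pa b$.
So $W \prec S$ by Proposition~\ref{P_Scalar}.
Since $K$ is arbitrary, $R \prec S$.

We prove that (\ref{T_Main_3}) implies~(\ref{T_Main_1}).
Let $r > 0$, and let $a, b \in M_n (C (X))_{+}$
be as in Definition~\ref{D_rc0}.
If $b = 0$ then $a = 0$, so assume that $b \neq 0$.
Choose a nonempty open set $W$ with $n \cpt (\overline{W}) < r$
on which some diagonal entry of $b$ is strictly positive.
Choose $\ph, \psi \in C (X)_{+}$ with
$\supp_0 (\ph) = W$ and $\supp_0 (\psi) = X \SM \overline{W}$,
and set $b_0 = \psi b$.
Since $\ph \precsim \ph b$ and $\ph \psi = 0$, we have
\begin{equation}\label{Eq_Room}
b_0 \oplus \ph \precsim (\psi + \ph) b \precsim b.
\end{equation}
Moreover, $d_{\mu} (a) < d_{\mu} (b_0)$ for all $\mu \in M_G (X)$.

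Choose disjoint nonempty open sets $W_1, \ldots, W_n \subseteq W$,
and choose $\gm > 0$ such that $\mu (W_i) \geq \gm$
for all $i$ and all $\mu \in M_G (X)$.
If $h \in C (X)_{+}$ and $\cpt (\supp_0 (h)) < \gm$,
then $\supp_0 (h) \prec W_i$ for all~$i$.
So Proposition~\ref{P_Scalar} and Lemma~\ref{L_Basic} give
\begin{equation}\label{Eq_Absorb}
h \cdot 1_n \po \ph.
\end{equation}

\emph{\textbf{Case 1:} $M_G (X) = \E$.}
We can take $h = 1$ in~(\ref{Eq_Absorb}).
Then $a \precsim 1_n \po \ph \precsim b$, so $a \po b$.

\emph{\textbf{Case 2:} $M_G (X) \neq \E$.}
Let $\ep > 0$.
By Lemma \ref{L_Rank}(\ref{L_Rank_2}), there is a step function $u$ with
$\rank \bigl( \bigl( a - \frac{\ep}{2} \bigr)_{+} \bigr)
\leq u \leq \rank (a)$.
The sets
\[
\left\{ \mu \in M_G (X) \colon
\int_X u \, d \mu < d_{\mu} ((b_0 - 2 \dt)_{+}) \right\}
\]
are open, and increase to $M_G (X)$ as $\dt \to 0$.
Fix $\dt > 0$ for which this set is all of $M_G (X)$.
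Choose a step function $v$ with
$\rank ((b_0 - 2 \dt)_{+}) \leq v \leq \rank ((b_0 - \dt)_{+})$.
Then $u \preceq v$ by Lemma~\ref{L_Multi}.
So Lemma~\ref{L_Diag} applies to $\bigl( a - \frac{\ep}{2} \bigr)_{+}$
and $b_0$, with $\frac{\ep}{2}$ in place of $\ep$ and with $\gm$ as above.
Let $a_0$ and $h$ be the resulting elements.
Using (\ref{Eq_Absorb}) at the second step
and (\ref{Eq_Room}) at the third step, we get
\[
(a - \ep)_{+}
\precsim a_0 \oplus h \cdot 1_n
\po b_0 \oplus \ph
\precsim b.
\]
Since $\ep > 0$ is arbitrary, Lemma~\ref{L_Basic} implies that $a \po b$.

Thus $\af$ has strong dynamical $r$-comparison for every $r > 0$.
This completes the proof.
\end{proof}

We refer to~\cite{Kerr} for the definition of almost finiteness,
and to~\cite{KLTV} for tracial $\mathcal{Z}$-stability of an inclusion.

\begin{cor}\label{C_TW}
Let $\af$ be a free minimal action of a countably infinite
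amenable group $G$ on a compact metrizable space~$X$.
Then the following are equivalent:
\begin{enumerate}
\item\label{C_TW_1}
$\af$ has strong dynamical strict comparison.
\item\label{C_TW_2}
$\af$ is almost finite.
\item\label{C_TW_3}
The inclusion $C (X) \subseteq C^* (G, X, \af)$
is tracially $\mathcal{Z}$-stable.
\end{enumerate}
If these conditions hold, then $C^* (G, X, \af)$ is $\mathcal{Z}$-stable.
\end{cor}

\begin{proof}
By Theorem~6.1 of~\cite{KS} and Corollary~5.6 of~\cite{KLTV},
each of (\ref{C_TW_2}) and~(\ref{C_TW_3}) holds exactly when
$\af$ has the small boundary property
and dynamical comparison in the sense of Kerr.
So the equivalence follows from Theorem~\ref{T_Main}.
The last statement is Theorem~12.4 of~\cite{Kerr}.
\end{proof}

\section{Open problems}\label{Sec_Open}

We end with three questions which our methods do not answer.

\begin{pbm}\label{Pb_Multi}
Let $\af$ be a minimal action of a countable discrete group
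on an infinite compact metrizable space~$X$.
Does $\rc (C (X), \af) = 0$ imply the small boundary property?
\end{pbm}

By Theorem~\ref{T_Main},
this asks whether $\rc (C (X), \af)$ and $\rc_0 (C (X), \af)$
always vanish together.
In Lemma~\ref{L_Line}, the pieces are compared directly
with a scalar function, and this forces them to be mostly trivial.
In a longer chain, the intermediate elements can have large rank,
and nontrivial summands can cancel each other.

\begin{pbm}\label{Pb_Mdim}
Let $\af$ be a free minimal action of a countably infinite amenable group
on a compact metrizable space~$X$.
Is it true that
\[
\rc_0 (C (X), \af) \leq \frac{1}{2} \mdim (\af)?
\]
\end{pbm}

A positive answer would solve Problem~10.4 of~\cite{AP}.
By Corollary~\ref{C_TW}, the case $\mdim (\af) = 0$
is equivalent to the statement that all such actions
of mean dimension zero are almost finite.

\begin{pbm}\label{Pb_NC}
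Let $\af$ be an action of a countable amenable group
on a noncommutative unital C*-algebra.
Is there an approximation property of $\af$,
generalizing the small boundary property,
which is equivalent to transitivity in trace
of one step dynamical Cuntz subequivalence?
\end{pbm}

\end{document}
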